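\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ini}{in}

\title{Asymptotically Optimal Morse Matchings\\ on High-Dimensional Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that the Max Morse Matching Problem on simplicial
manifolds can be approximated with a ratio that tends to one as the dimension
$D$ grows. The ratio $2/D$ of Rathod, Masood and Natarajan~\cite{RMN17} tends
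to zero. We prove that on every triangulated $D$-manifold, with or without
boundary, a linear time sweep over the vertices leaves at most a
$\sqrt{2/(D+2)}$ fraction of all simplices critical. The sweep can also be made
to respect a filtration, and hence to preserve persistent homology. For every
lower-star filtration, the critical fraction is then $O(\sqrt{(\log D)/D})$.
For filtrations with three values, the worst case critical fraction is
$\Theta(1/\sqrt D)$, and the best polynomial time approximation ratio is
$1-D^{-\Theta(1)}$ unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A Morse matching on a simplicial complex yields a homotopy equivalent cell
complex with one cell for each unmatched, or critical, simplex~\cite{Fo98}.
This reduction is a standard first step in computing homology, persistent
homology~\cite{MN13} and multiparameter persistence~\cite{AKL17}. Its value
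depends on how many simplices survive.

Theory and experiment have given very different estimates of this number. For
closed $D$-manifolds, Rathod, Masood and Natarajan~\cite{RMN17} guarantee that
a $2/D$ fraction of the simplices is matched. On several hundred manifolds of
dimensions $3$ to $11$, however, they never observed an approximation ratio
below $0.969$. One might suspect that their inputs were benign, and that a
sufficiently knotted triangulation, or a manifold with complicated topology,
forces a constant fraction of the simplices to be critical in every dimension.
We prove that no such examples exist.

\subsection{Max Morse Matching Problem}

The input to the Max Morse Matching Problem (\textsf{MMMP}) is the Hasse graph
of a simplicial complex. The task is to find an acyclic matching that covers as
many simplices as possible. In the \emph{filtered} problem, each simplex also
carries a filtration value, and only simplices of equal value may be paired. An
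$\alpha$-factor approximation algorithm covers at least $\alpha$ times the
optimal number of simplices on every input.

\subsection{Prior work}

Optimal Morse matchings can be computed efficiently on surfaces~\cite{LLT03}
and under treewidth restrictions~\cite{BLPS16,PV26}. Joswig and
Pfetsch~\cite{JP06} proved NP-hardness in general and asked about
approximation. Rathod et al.~\cite{RMN17} obtained the ratio $(D+1)/(D^2+D+1)$
for $D$-complexes and the ratio $2/D$ for closed $D$-manifolds. Bauer and
Rathod~\cite{BR19} ruled out an approximation scheme for general complexes
unless $\mathrm{P}=\mathrm{NP}$. They list $2/D$ as the best ratio for
manifolds, and we know of no published improvement. Both papers ask for ratios
that do not deteriorate with the dimension.

The algorithm that we analyze is not new. It is a sequence of \emph{element
matchings}~\cite{Jo08}, which is known to be acyclic~\cite{GSS21,DS20} and has
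been used to determine homotopy types of particular complexes. Our contribution
is its worst case analysis. The closest precedents for that analysis are
homological. Bj\"orner and Kalai~\cite{BK88} used algebraic shifting to relate
Betti numbers to antichains of sets. Duval and Rose~\cite{DR00} and Duval and
Zhang~\cite{DZ01} related iterated Betti numbers to shifting and to
decompositions of the face poset. Those results do not produce acyclic
matchings on a given complex.

\subsection{Summary of results}

Let $N$ denote the number of nonempty simplices. Our main result
(Theorem~\ref{thm:main}) is that, on any triangulated $D$-manifold and for any
order of the vertices, the sweep leaves at most
\[
N\sqrt{\frac{2}{D+2}}
\]
critical simplices. The resulting approximation ratio exceeds $0.36$ for all
$D\ge3$, exceeds $2/D$ for all $D\ge5$, and tends to one. To our knowledge,
even the existence of such matchings is new.

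The proof has three steps. First, the critical simplices of the sweep form an
antichain: none is a face of another. Second, algebraic shifting turns
antichains into antichains. Third, the shifted vertex links of a manifold split
into Boolean cubes of average dimension at least $D/2$, and an antichain
occupies a small part of a large cube. Shifting is used only in the analysis.
The first two steps hold for all complexes and give an upper bound that
complements the Morse inequalities (Theorem~\ref{thm:reverse}).

In Section~\ref{sec:filtered}, we show that the critical fraction still tends
to zero for every filtration in which the value of a simplex is attained on a
face with $o(D)$ vertices. This covers scalar fields, vector-valued functions
and filtrations by diameter.

In Section~\ref{sec:lower}, we prove lower bounds. The order $1/\sqrt D$ is
optimal for filtrations with three values, and approximating the filtered
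problem within $1-cD^{-5/2}$ is NP-hard. Without a filtration, we show that the
homological hypotheses of our proof allow no better than polynomial decay. We
do not determine the optimal rate for unfiltered manifolds.

\section{Background}

\subsection{Discrete Morse theory and the Hasse graph}

A simplex $\sigma$ is a finite set of vertices and has dimension $|\sigma|-1$.
Complexes are finite and contain the empty set. For a complex $\K$, we write
$\K^\circ=\K\setminus\{\emptyset\}$ and $N=|\K^\circ|$, and we let $f_d$ be the
number of $d$-simplices. The \emph{link} of $\tau\in\K$ is
$\lk\tau=\{\rho:\rho\cap\tau=\emptyset,\ \rho\cup\tau\in\K\}$. We abbreviate
$\sigma\cup\{v\}$ to $\sigma\cup v$, and likewise for differences.

\begin{defn}[Hasse graph, Morse matching]
Let $P$ be a family of finite sets. Its \emph{Hasse graph} $\HH_P$ has node set
$P$. Whenever $v\notin\sigma$ and both $\sigma$ and $\sigma\cup v$ lie in $P$,
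they are joined by an edge with \emph{label} $v$. Given a matching, we direct
the matched edges towards the larger set and all other edges towards the
smaller set. The matching is \emph{acyclic} if there is no directed cycle.
Unmatched nodes are \emph{critical}. A \emph{Morse matching} on $\K$ is an
acyclic matching on $\K^\circ$.
\end{defn}

By the Morse inequalities~\cite{Fo98}, the number of critical simplices is at
least the sum of the Betti numbers over any field.

\begin{defn}[Filtration]
A \emph{filtration} of $P$ is an order-preserving map $\varphi$ from
$(P,\subseteq)$ to a poset. A matching is \emph{compatible} with $\varphi$ if
each pair lies in one fiber of $\varphi$. A filtration of a complex $\K$ is a
filtration of $\K^\circ$.
\end{defn}

Compatible Morse matchings preserve persistent homology~\cite{MN13,AKL17}. We
use the following form of the patchwork theorem~\cite[Theorem~11.10]{Ko08}.

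\begin{lem}\label{lem:patch}
A compatible matching is acyclic if and only if its restriction to each fiber
is acyclic.
\end{lem}
\begin{proof}
The filtration value weakly decreases along every directed edge, so it is
constant on a directed cycle.
\end{proof}

\subsection{Manifolds and Cohen--Macaulay complexes}

Fix a field $\F$. Field extensions do not change Betti numbers, so we may take
$\F$ to be infinite. A complex is \emph{pure} if all its maximal simplices have
the same dimension.

\begin{defn}[Locally Cohen--Macaulay complex, thickness]
A pure $D$-complex is \emph{Cohen--Macaulay} if
$\tilde H_j(\lk\tau;\F)=0$ for all simplices $\tau$ and all $j<D-|\tau|$. It is
\emph{locally Cohen--Macaulay} (or Buchsbaum) if this holds for all
$\tau\neq\emptyset$. For $D\ge1$, its \emph{thickness} is
$t=(D+1)f_D/f_{D-1}$, the average number of $D$-simplices that contain a
$(D-1)$-simplex.
\end{defn}

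In a locally Cohen--Macaulay complex, the link of each nonempty simplex is
Cohen--Macaulay. By a \emph{$D$-manifold} we mean any triangulation of a
compact topological $D$-manifold, with or without boundary. The link of a
nonempty simplex $\tau$ then has the homology of a point or of a
$(D-|\tau|)$-sphere. So a $D$-manifold is locally Cohen--Macaulay and has
$t\le2$. Our upper bounds use nothing else, and hence also apply to homology
manifolds over any field.

\subsection{Algebraic shifting}

Let $\LL$ be a complex with vertices in $[n]=\{1,\dots,n\}$. Let $E$ be the
exterior algebra over $\F$ on $e_1,\dots,e_n$, and let $J_\LL$ be the ideal
spanned by the monomials $e_\sigma$ with $\sigma\notin\LL$. We take initial
ideals in the reverse lexicographic order induced by $e_n>\dots>e_1$. There is
a complex $\Delta(\LL)$, the \emph{exterior algebraic shift} of $\LL$, such
that $\ini(gJ_\LL)=J_{\Delta(\LL)}$ for all $g$ in a nonempty Zariski open
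subset of $GL_n(\F)$. We need the following theorems of Kalai;
see~\cite{Ka02}, and also~\cite{AHH97,BK88,Du96}.
\begin{enumerate}
\item[(S1)] $\Delta(\LL)$ is \emph{shifted}: if $j\in\sigma\in\Delta(\LL)$,
$i<j$ and $i\notin\sigma$, then $(\sigma\setminus j)\cup i\in\Delta(\LL)$.
\item[(S2)] $\LL$ and $\Delta(\LL)$ have the same number of simplices in each
dimension.
\item[(S3)] If $\LL'\subseteq\LL$, then $\Delta(\LL')\subseteq\Delta(\LL)$.
\item[(S4)] If $\LL$ is Cohen--Macaulay over $\F$, then $\Delta(\LL)$ is pure.
\end{enumerate}

\section{A $\bigl(1-\sqrt{2/(D+2)}\bigr)$-factor approximation algorithm for
simplicial manifolds}\label{sec:main}

Algorithm~\ref{alg:sweep} has one round for each vertex $v$. In that round, it
takes every available edge with label $v$. Edges with the same label are
disjoint, so their order within a round does not matter. For the unfiltered
problem, we take $\varphi$ to be constant.

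\begin{algorithm}[h]
\caption{The Vertex Sweep Algorithm}\label{alg:sweep}
\begin{algorithmic}[1]
\Require Simplicial complex $\K$ with a filtration $\varphi$
\Ensure A Morse matching $\M$ compatible with $\varphi$
\State Group the edges of $\HH_{\K^\circ}$ by label, and set $\M\gets\emptyset$.
\For{each vertex $v$ of $\K$, in any order}
  \For{each edge $\langle\sigma,\sigma\cup v\rangle$ with label $v$}
    \If{both ends are unmatched and $\varphi(\sigma)=\varphi(\sigma\cup v)$}
      \State Add $\langle\sigma,\sigma\cup v\rangle$ to $\M$.
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{defn}[Convex family, antichain]
A family $P$ of sets is \emph{convex} if $\sigma\subseteq\rho\subseteq\tau$ and
$\sigma,\tau\in P$ imply $\rho\in P$. It is an \emph{antichain} if no member
contains another.
\end{defn}

The fibers of a filtration of $\K$ are convex, and the sweep acts on each fiber
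independently. We first show that convexity survives a round.

\begin{lem}\label{lem:round}
Apply the round for $v$ to a convex family $P$ of unmatched sets. Among the
sets left unmatched, let $X$ consist of those that avoid $v$, and $Y$ of those
that contain $v$. Then $X$ is closed upwards in $P$, $Y$ is closed downwards in
$P$, and $X\cup Y$ is convex.
\end{lem}
\begin{proof}
We have $X=\{\sigma\in P:\sigma\cup v\notin P\}$ and
$Y=\{\sigma\in P:\sigma\setminus v\notin P\}$. Let $\sigma\subseteq\tau$ be
members of $P$. If $\tau\cup v\in P$, then $\sigma\cup v\in P$ by convexity. So
$\sigma\in X$ implies $\tau\in X$. If $\sigma\setminus v\in P$, then
$\tau\setminus v\in P$ by convexity. So $\tau\in Y$ implies $\sigma\in Y$.

Now let $\sigma\subseteq\rho\subseteq\tau$ with $\sigma,\tau\in X\cup Y$. Then
$\rho\in P$. If $\sigma\in X$, then $\rho\in X$. Otherwise
$v\in\sigma\subseteq\tau$, so $\tau\in Y$ and hence $\rho\in Y$.
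\end{proof}

\begin{lem}\label{lem:antichain}
The output of Algorithm~\ref{alg:sweep} is acyclic, and the critical simplices
in each fiber of $\varphi$ form an antichain.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:patch}, it suffices to treat one convex family $P$. We prove
acyclicity by induction on the number of rounds. Let $v$ be the first vertex,
let $X,Y$ be as in Lemma~\ref{lem:round}, and put $R=P\setminus(X\cup Y)$. The
map with values $0,1,2$ on $Y,R,X$ is a filtration of $P$. No member of $X$ is
comparable with a member of $Y$, so the final matching is compatible with this
filtration. It is acyclic on $X\cup Y$ by induction. Within $R$, every upward
edge adds $v$ and no downward edge removes $v$, so there is no cycle.
Lemma~\ref{lem:patch} completes the induction.

After the round for $v$, no edge with label $v$ joins two unmatched members of
$P$. So the final critical family has no Hasse edges. It is convex by
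Lemma~\ref{lem:round}. A convex family with two comparable members contains the
interval between them, and thus has a Hasse edge. Hence the critical family is
an antichain.
\end{proof}

\subsection{A bound for all simplicial complexes}

It remains to bound the size of an antichain. The next lemma transfers this
question to the shifted complex. The underlying idea of reading antichains as
minimal generating sets of ideals appears in Watanabe's work on Dilworth
numbers~\cite{Wa87}.

\begin{lem}\label{lem:shift}
For every antichain $A$ in a complex $\LL$, there is an antichain $A^*$ in
$\Delta(\LL)$ with the same number of members of each cardinality.
\end{lem}
\begin{proof}
The claim is trivial if $A\subseteq\{\emptyset\}$. Otherwise, let $\LL_1$ be
the complex whose maximal simplices are the members of $A$, and let
$\LL_0=\LL_1\setminus A$. If $\sigma\notin\LL_0$ and $v\notin\sigma$, then
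$\sigma\cup v\notin\LL_1$. This says that
$\mathfrak m J_{\LL_0}\subseteq J_{\LL_1}$, where
$\mathfrak m=(e_1,\dots,e_n)$. Choose $g$ generic for both complexes. Since
$g\mathfrak m=\mathfrak m$, we get
$\mathfrak m\cdot gJ_{\LL_0}\subseteq gJ_{\LL_1}$.

Let $\sigma\notin\Delta(\LL_0)$ and $v\notin\sigma$. Some homogeneous
$h\in gJ_{\LL_0}$ has initial monomial $e_\sigma$. Then $e_v\wedge h$ lies in
$gJ_{\LL_1}$ and has initial monomial $e_{\sigma\cup v}$. Hence
$\sigma\cup v\notin\Delta(\LL_1)$. So every member of
$A^*=\Delta(\LL_1)\setminus\Delta(\LL_0)$ is maximal in $\Delta(\LL_1)$, and
$A^*$ is an antichain. By (S2) and (S3), it has the required cardinalities and
lies in $\Delta(\LL)$.
\end{proof}

\begin{defn}[Cubes of a shifted complex]
Let $F$ be a maximal simplex of a shifted complex, and let $k\ge0$ be the
largest integer with $[k]\subseteq F$. The \emph{cube} of $F$ is the interval
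$\{\sigma:F\setminus[k]\subseteq\sigma\subseteq F\}$. Its \emph{dimension}
is~$k$.
\end{defn}

The following decomposition is standard; see~\cite{DR00}.

\begin{lem}\label{lem:cubes}
The cubes of a shifted complex partition it.
\end{lem}
\begin{proof}
Given a simplex $\sigma$, let $k\le n$ be largest such that $F=\sigma\cup[k]$
is a simplex. Then $k+1\notin F$. If $F\cup u$ were a simplex for some
$u\notin F$, then $u\ge k+1$, and $F\cup\{k+1\}$ would be a simplex by
shiftedness. So $F$ is maximal, and its cube contains $\sigma$. Conversely,
suppose that $\sigma$ lies in the $k'$-dimensional cube of $F'$. Then
$\sigma\cup[k']=F'$ is a maximal simplex that avoids $k'+1$. This forces $k'=k$
and $F'=F$.
\end{proof}

Let $b_k$ be the number of $k$-dimensional cubes of $\Delta(\K)$, so that
$N+1=\sum_k2^kb_k$. The number $b_k$ is the sum of the $k$th iterated Betti
numbers of $\K$~\cite{DR00}. In particular, $b_0$ is the sum of the reduced
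Betti numbers~\cite{BK88}, which bounds the number of critical simplices from
below. We can now bound it from above.

\begin{thm}\label{thm:reverse}
On any unfiltered simplicial complex, Algorithm~\ref{alg:sweep} leaves at most
$\sum_{k\ge0}\binom{k}{\lfloor k/2\rfloor}b_k$ critical simplices.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{lem:antichain} and~\ref{lem:shift}, and apply Sperner's
theorem in each cube.
\end{proof}

\subsection{The approximation bound for manifolds}

Let $\K$ be a locally Cohen--Macaulay $D$-complex of thickness $t$. Its global
homology may be arbitrary, so we shift the vertex links and sum over them, as
one does for the short simplicial $h$-vector~\cite{HN02}. Let $\mathcal C$ be
the disjoint union, over all vertices $v$, of the sets of cubes of
$\Delta(\lk v)$. Let $k_c$ be the dimension of $c\in\mathcal C$. By (S4), the
largest set in each cube has exactly $D$ elements.

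\begin{lem}\label{lem:mean}
The average of $k_c$ over $\mathcal C$ is $\kappa=D/t$. Moreover,
$N\ge2^\kappa f_D$.
\end{lem}
\begin{proof}
A cube $c$ contains one set of size $D$ and $k_c$ sets of size $D-1$. By (S2),
we get $|\mathcal C|=(D+1)f_D$ and $\sum_ck_c=Df_{D-1}$. This proves the first
claim. The second follows from
$(D+1)N\ge\sum_v|\lk v|=\sum_c2^{k_c}\ge|\mathcal C|\,2^\kappa$.
\end{proof}

Give each set $\rho$ the \emph{weight} $1/(|\rho|+1)$. A simplex
$\sigma\in\K^\circ$ appears in $|\sigma|$ vertex links, each time with weight
$1/|\sigma|$. A cube of dimension $k$ has total weight
\[
T(k)=\sum_{l=0}^k\binom kl\frac1{D+1-l}.
\]
It follows from (S2) that $N=\sum_cT(k_c)$. Pascal's rule gives
$T(k+1)\ge2T(k)$ for $0\le k<D$.

\begin{lem}\label{lem:onecube}
An antichain in a $k$-dimensional cube of $\mathcal C$ has weight at most
$T(k)/\sqrt{k+1}$.
\end{lem}
\begin{proof}
Put $a=D-k+1\ge1$. Level $j$ of the cube, counted from the bottom, carries the
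fraction $p_j=\binom kj/\bigl((a+j)T(k)\bigr)$ of the weight. If an antichain
has $n_j$ members on level $j$, then $\sum_jn_j/\binom kj\le1$ by the LYM
inequality. So it suffices to prove $p_j\le1/\sqrt{k+1}$. This is trivial for
$k=0$. For $k=1$, we have $p_1<p_0=(a+1)/(2a+1)\le2/3$.

Let $k\ge2$, and write $r_k=2^{-k}\binom k{\lfloor k/2\rfloor}$. The standard
estimate $r_{2q-1}=r_{2q}\le1/\sqrt{3q+1}$ gives $r_k^2\le2/(3k+2)$. By
Jensen's inequality, $T(k)\ge2^k/(a+k/2)$, and hence
\[
p_j\le2^{-k}\binom kj\frac{a+k/2}{a+j}.
\]
For $j\ge k/2$, this is at most $r_k\le1/\sqrt{k+1}$. For $j<k/2$, it is
largest when $a=1$, where it equals
$2^{-k-1}\binom{k+1}{j+1}\frac{k+2}{k+1}$. In that case
\[
p_j^2\le\frac{2}{3k+5}\cdot\frac{(k+2)^2}{(k+1)^2}\le\frac1{k+1},
\]
where the last inequality is equivalent to $k^2\ge3$.
\end{proof}

\begin{lem}\label{lem:width}
Every antichain $A\subseteq\K^\circ$ satisfies $|A|\le N/\sqrt{1+D/t}$.
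\end{lem}
\begin{proof}
For each vertex $v$, the sets $\sigma\setminus v$ with $v\in\sigma\in A$ form
an antichain in $\lk v$. The weights of these antichains add up to $|A|$.
Lemma~\ref{lem:shift} replaces each by an antichain of equal weight in
$\Delta(\lk v)$. Lemma~\ref{lem:onecube} then gives
$|A|\le\sum_cT(k_c)/\sqrt{k_c+1}$.

Put $y=\sqrt{\kappa+1}$. For $0\le k\le D$, we have
\[
\frac{T(k)}y-\frac{T(k)}{\sqrt{k+1}}=g(k)\,(k-\kappa),
\qquad\text{where}\quad
g(k)=\frac{T(k)}{y\,\bigl(k+1+y\sqrt{k+1}\bigr)}.
\]
When $k$ increases by one, the numerator of $g$ at least doubles and the
denominator at most doubles. So $g$ is nondecreasing, and
$g(k)(k-\kappa)\ge g(\lfloor\kappa\rfloor)(k-\kappa)$ for all $k$. Summing over
$\mathcal C$ and using Lemma~\ref{lem:mean}, we obtain
\[
\frac Ny-|A|\ \ge\ \sum_cg(k_c)(k_c-\kappa)\ \ge\
g(\lfloor\kappa\rfloor)\sum_c(k_c-\kappa)=0.\qedhere
\]
\end{proof}

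\begin{thm}\label{thm:main}
On an unfiltered locally Cohen--Macaulay $D$-complex of thickness $t$,
Algorithm~\ref{alg:sweep} computes a Morse matching with at most
$N/\sqrt{1+D/t}$ critical simplices. In particular, it leaves at most
$N\sqrt{2/(D+2)}$ critical simplices on any $D$-manifold, and it is a
$\bigl(1-\sqrt{2/(D+2)}\bigr)$-factor approximation algorithm for
\textsf{MMMP} on $D$-manifolds.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{lem:antichain} and~\ref{lem:width}. Manifolds have $t\le2$,
and no matching covers more than $N$ simplices.
\end{proof}

\section{Approximation bounds for filtered manifolds}\label{sec:filtered}

Throughout this section, $\K$ is a $D$-manifold. Applying Lemma~\ref{lem:width}
to each fiber handles filtrations with few values. The filtrations used in
practice have many values, but they have another useful property.

\begin{defn}[Witness, $s$-local filtration]
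Fix $1\le s\le D$. A \emph{witness} for $\sigma\in\K^\circ$ is a face
$\tau\subseteq\sigma$ with $1\le|\tau|\le s$ and
$\varphi(\tau)=\varphi(\sigma)$. The filtration $\varphi$ is \emph{$s$-local}
if every simplex has a witness.
\end{defn}

The lower-star filtration of a scalar field is $1$-local. A filtration by
diameter is $2$-local. A function from the vertices to $\mathbb R^s$, extended
to simplices by coordinatewise maxima, is $s$-local.

A fiber may now meet a cube in a small down-set, that is, a small subfamily
closed downwards. We need a bound relative to the size of that down-set. It
follows from the usual exponential moment argument.

\begin{lem}\label{lem:downset}
Let $k\ge1$, let $Z$ be a nonempty down-set of subsets of $[k]$, and let
$A\subseteq Z$ be an antichain. Then $|A|\le|Z|\sqrt{8\ln(e2^k/|Z|)/k}$.
\end{lem}
\begin{proof}
For a down-set $Y\subseteq Z$, the number of edges of the $k$-cube with exactly
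one end in $Y$ is $b(Y)=\sum_{\sigma\in Y}(k-2|\sigma|)$. If $Y\ne\emptyset$
and $\lambda>0$, Jensen's inequality gives
\[
e^{\lambda b(Y)/|Y|}\le\frac1{|Y|}\sum_{\sigma\subseteq[k]}
e^{\lambda(k-2|\sigma|)}=\frac{(2\cosh\lambda)^k}{|Y|}
\le\frac{2^k}{|Y|}\,e^{k\lambda^2/2}.
\]
Optimizing $\lambda$ yields $b(Y)\le|Y|\sqrt{2k\ln(2^k/|Y|)}$. Since
$x^2\ln(e2^k/x)$ increases on $(0,2^k]$, we conclude that
$b(Y)\le|Z|\sqrt{2k\ln(e2^k/|Z|)}$. This also holds for $Y=\emptyset$.

Let $Y_1$ be the down-set generated by $A$, and let $Y_0=Y_1\setminus A$. There
are $k|A|$ distinct edges with an end in $A$. Those going up from $A$ are
counted by $b(Y_1)$, and those going down by $b(Y_0)$. So
$k|A|\le b(Y_0)+b(Y_1)$, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:filtered}
Let $\varphi$ be a filtration of a $D$-manifold. Algorithm~\ref{alg:sweep}
computes a compatible Morse matching with at most $\varepsilon N$ critical
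simplices, and hence a $(1-\varepsilon)$-factor approximation, in each of the
following cases.
\begin{enumerate}
\item[(a)] The filtration takes $\ell$ values, and
$\varepsilon=\ell\sqrt{2/(D+2)}$.
\item[(b)] The filtration is $s$-local, and
$\varepsilon=8\sqrt{\bigl(1+s\ln\frac{e(D+1)}s\bigr)\big/D}$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:antichain} and~\ref{lem:width}. For part
(b), put $\Lambda=\sum_{j=1}^s\binom{D+1}j$, so that
$\Lambda\le(e(D+1)/s)^s$. We show that there are at most
$8N\sqrt{\ln(e\Lambda)/D}$ critical simplices. This is trivial if
$\Lambda>2^{D/8}$, so we assume $\Lambda\le2^{D/8}$.

Fix a linear order on the simplices $\tau$ with $1\le|\tau|\le s$. Let
$\LL_\tau$ consist of those $\rho\in\lk\tau$ for which $\tau$ is the first
witness of $\tau\cup\rho$. Then $\sum_\tau|\LL_\tau|=N$. Suppose that
$\rho'\subseteq\rho\in\LL_\tau$. By monotonicity, $\varphi$ takes the same
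value on $\tau$, $\tau\cup\rho'$ and $\tau\cup\rho$. So $\tau$ is a witness of
$\tau\cup\rho'$, and every witness of $\tau\cup\rho'$ is one of
$\tau\cup\rho$. Hence $\rho'\in\LL_\tau$, and $\LL_\tau$ is either empty or a
subcomplex of $\lk\tau$.

The simplices $\tau\cup\rho$ with $\rho\in\LL_\tau$ lie in one fiber. So the
critical ones give an antichain in $\LL_\tau$. By Lemma~\ref{lem:shift} and
(S3), there is an antichain of the same size in
$\Delta(\LL_\tau)\subseteq\Delta(\lk\tau)$. For a cube $c$ of
$\Delta(\lk\tau)$, let $A_c$ be its intersection with this antichain, and let
$Z_c=c\cap\Delta(\LL_\tau)$, a down-set of $c$. Both are empty if $\LL_\tau$ is
empty. Let $c$ range over the cubes of all the complexes $\Delta(\lk\tau)$. By
(S2) and (S4), there are $\Lambda f_D$ such cubes. The number of critical
simplices is $\sum_c|A_c|$, and
\[
\sum_c|Z_c|=N,\qquad \sum_c2^{k_c}=\sum_\tau|\lk\tau|\le\Lambda N.
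\]

Lemma~\ref{lem:mean} gives $f_D\le2^{-D/2}N$. So the cubes with $k_c\le D/4$
contribute at most
\[
\Lambda f_D2^{D/4}\le2^{-D/8}N\le2N/\sqrt D.
\]
By Lemma~\ref{lem:downset} and the concavity of $\sqrt{\ln(ex)}$ for $x\ge1$,
the other cubes contribute at most
\[
\sqrt{\frac{32}D}\sum_{c:\,Z_c\ne\emptyset}|Z_c|
\sqrt{\ln\frac{e2^{k_c}}{|Z_c|}}\ \le\ N\sqrt{\frac{32\ln(e\Lambda)}D}.
\]
The claim follows because $2+\sqrt{32}<8$.
\end{proof}

In part (b), $\varepsilon$ tends to zero whenever $s=o(D)$.

\section{Lower bounds}\label{sec:lower}

\subsection{Two elementary examples}

Filter the boundary of the $(D+1)$-simplex by the sign of
$|\sigma|-\lfloor(D+2)/2\rfloor$. The middle fiber has no Hasse edges, so all
its simplices are critical in every compatible matching. They form a
$(1+o(1))\sqrt{2/(\pi D)}$ fraction of the complex. Thus Lemma~\ref{lem:width}
for manifolds, and Theorem~\ref{thm:filtered}(a) for $\ell=3$, are optimal up
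to constant factors.

The hypothesis on links cannot be dropped, even when $t=2$. On the vertex set
$\{0,\dots,D\}\times\mathbb Z_q$, take the $D$-simplices
$\{(0,x_0),\dots,(D,x_D)\}$ with $\sum_ix_i\in\{0,1\}$. Every $(D-1)$-simplex
lies in exactly two of them. We have $f_D=2q^D$ and $f_{D-1}=(D+1)q^D$. For
fixed $D$, there are $O(q^{D-1})$ simplices of dimension at most $D-2$. Every
matched pair contains one of these or a $D$-simplex. So, as $q\to\infty$, no
matching covers more than a $4/(D+3)+o(1)$ fraction of the simplices.

\subsection{A polynomial lower bound for unfiltered complexes}

We use torsion to show that the hypotheses of Theorem~\ref{thm:main}, with
bounded thickness, cannot yield superpolynomial decay.

Let $X$ be the triangulation of the real projective plane on the vertex set
$[6]$. Let $q\ge6$ and $d=7q$. We say that $(i,a)\in[d]\times[6]$ has
\emph{row} $i$ and \emph{type} $a$. For $\sigma\subseteq[d]\times[6]$, let
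$\epsilon(\sigma)$ be the set of types that occur more than $q$ times in
$\sigma$. Let $\K_q$ consist of all $\sigma$ with at most one vertex in each
row and with $\epsilon(\sigma)\in X$.

The empty rows of any $\sigma\in\K_q$ can be filled with one type, chosen from
$\epsilon(\sigma)$ if that set is nonempty. So $\K_q$ is pure of dimension
$D=d-1$. It has thickness at most $6$, and $N\le7^d$.

\begin{lem}\label{lem:torsion}
Let $\tau\in\K_q$, let $r=d-|\tau|$, and let
$\LL_0=\{\sigma\in\lk\tau:\epsilon(\sigma\cup\tau)=\emptyset\}$. Over any
field, $\tilde H_j(\lk\tau)\cong\tilde H_j(\LL_0*X)$ for $j\le r-2$. Here $*$
is the join, and the right side is zero if $\LL_0$ has no members.
\end{lem}
\begin{proof}
Consider the complex
\[
\mathcal Y=\{\sigma\sqcup\eta:\ \sigma\in\lk\tau,\ \eta\subseteq[6],\
\epsilon(\sigma\cup\tau)\cup\eta\in X\}.
\]
Its simplices with $\eta=\emptyset$ form $\lk\tau$. For each
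$\eta\ne\emptyset$, choose a type $a\in\eta$. Adding or removing vertices of
type $a$ does not change $\epsilon(\sigma\cup\tau)\cup\eta$. Group the
simplices outside $\lk\tau$ first by $\eta$, and then by the part of $\sigma$
whose types differ from $a$. Each group is a Boolean interval. It has a single
member only if that part of $\sigma$ fills all $r$ available rows. Match every
other group perfectly along one vertex. By two applications of
Lemma~\ref{lem:patch}, this matching is acyclic. Its critical simplices outside
$\lk\tau$ have dimension at least $r$. Hence
$\tilde H_j(\lk\tau)\cong\tilde H_j(\mathcal Y)$ for $j\le r-2$.

For fixed $\sigma$, the admissible sets $\eta$ form the closed star of
$\epsilon(\sigma\cup\tau)$ in $X$. This star is $X$ if $\sigma\in\LL_0$, and a
cone otherwise. Filtering by $|\sigma|$ shows that the augmented chain complex
of $\mathcal Y$ modulo that of $\LL_0*X$ is acyclic.
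\end{proof}

\begin{thm}\label{thm:torsion}
The complexes $\K_q$ are Cohen--Macaulay over $\mathbb Q$ and have thickness at
most $6$. Every Morse matching on $\K_q$ has $\Omega(N/D^9)$ critical
simplices.
\end{thm}
\begin{proof}
The reduced rational homology of $X$ vanishes, and so does that of any join
with $X$. By Lemma~\ref{lem:torsion}, $\K_q$ is Cohen--Macaulay over
$\mathbb Q$.

Now work over $\F_2$ and take $\tau=\emptyset$. The complex $\LL_0$ has
dimension $6q-1$. It has $(7q)!/(q!)^7=\Theta(7^d/d^3)$ top simplices, each
with $q$ vertices of every type. Given one of them, add a vertex of each type,
using six of the $q$ empty rows. The join of the boundaries of the six
resulting $q$-simplices is a cycle of $\LL_0$. It contains the given simplex
and has $(q+1)^6$ top simplices. By repeatedly taking such a cycle through a
simplex not yet covered, we find $\Omega(7^d/d^9)$ independent classes in
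$\tilde H_{6q-1}(\LL_0)$. We have $\tilde H_1(X;\F_2)\ne0$ and $6q+1\le d-2$.
So Lemma~\ref{lem:torsion} and the K\"unneth formula give
$\dim\tilde H_{6q+1}(\K_q;\F_2)=\Omega(7^d/d^9)$. The Morse inequalities
complete the proof.
\end{proof}

\subsection{Hardness of approximation on filtered manifolds}

A matching in a graph is \emph{uniquely restricted} if it has no alternating
cycle. Let $\nu(G)$ be the largest size of such a matching in $G$.
Mishra~\cite{Mi11} proved that finding a maximum uniquely restricted matching
is APX-complete on bipartite graphs of maximum degree three. Thus there is a
$\delta>0$ for which a polynomial time $(1-\delta)$-factor approximation on
these graphs implies $\mathrm{P}=\mathrm{NP}$.

\begin{lem}\label{lem:subdivide}
Let $G'$ be obtained from $G$ by replacing edges with paths of odd length. From
a uniquely restricted matching of size $\nu(G')-z$ in $G'$, we can compute one
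of size at least $\nu(G)-z$ in $G$ in polynomial time.
\end{lem}
\begin{proof}
It suffices to treat the replacement of one edge $uv$ by a path $uabv$. Given a
matching of $G$, replace $uv$ by $ua$ and $bv$ if $uv$ is present, and add $ab$
otherwise. The alternating cycles of the two matchings correspond to each
other. So $\nu(G')\ge\nu(G)+1$.

Conversely, take a uniquely restricted matching of $G'$. If it contains $ab$,
or both $ua$ and $bv$, reverse the operation above. If it contains exactly one
of $ua$ and $bv$, delete that edge. If it contains none of the three edges,
delete the matched edge at $u$, if there is one. In the last two cases an end
of $uv$ is left unmatched, so no alternating cycle uses $uv$. In every case,
the size drops by at most one.
\end{proof}

\begin{lem}\label{lem:embed}
Fix $D\ge11$. Given a connected bipartite graph $G$ with $m\ge1$ edges and
maximum degree at most three, we can construct in polynomial time a closed
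$D$-manifold $\K$ and a filtration $\varphi:\K^\circ\to\{0,1,2\}$ with the
following properties. We have $N=O(D^22^Dm)$, and the Hasse graph of
$\varphi^{-1}(1)$ is a disjoint union of $\Omega(2^D/\sqrt D)$ graphs obtained
from $G$ by replacing edges with paths of odd length. The implied constants do
not depend on $D$.
\end{lem}
\begin{proof}
Embed $G$ cellularly in a closed surface, using any rotation system.
Triangulate each face with a collar and a cone. This gives a simplicial surface
$S\supseteq G$ with $O(m)$ triangles. Let $\Omega$ be a set of size $D$. Order
$\Omega$ and the vertex set $V(S)$ linearly. Let $\K$ be the staircase
triangulation of the product of $S$ with the boundary of the simplex on
$\Omega$. Its simplices are the chains in the product order on
$V(S)\times\Omega$ that project to a simplex of $S$ and to a proper subset of
$\Omega$. This is a closed $D$-manifold. Over each triangle, the product order
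has $\binom{D+1}2$ maximal chains, each with $D+2$ elements. So
$N=O(D^22^Dm)$.

Let $U,W$ be the two sides of $G$. Color the edges of $G$ properly with
$1,2,3$. Reserve eleven \emph{letters} in $\Omega$, namely $b_1,b_2$ and
$a_i,p_i,q_i$ for $i=1,2,3$. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, define the
word
\[
w_i=a_j\,a_k\,p_i\,q_i\,b_1\,b_2.
\]
Let $J$ be any set of $h=\lfloor(D-11)/2\rfloor$ unreserved elements of
$\Omega$. There are $\Omega(2^D/\sqrt D)$ choices of $J$. For an edge $xy$ of
color $i$, with $x\in U$ and $y\in W$, put $B=J\cup\{a_j,a_k\}$ and follow this
path in the Hasse graph.
\begin{enumerate}
\item Start at $\{x\}\times(J\cup\{a_1,a_2,a_3\})$, and go down to
$\{x\}\times B$.
\item Cross the prism $\{x,y\}\times B$ to $\{y\}\times B$. Use the path formed
by all chains in this prism that project onto $B$. They have $|B|$ and $|B|+1$
elements alternately.
\item Visit the simplices $\{y\}\times(J\cup I)$, where $I$ runs from left to
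right through the blocks of consecutive letters of $w_i$ of lengths three and
two alternately. End at $\{y\}\times(J\cup\{b_1,b_2\})$.
\end{enumerate}
The nodes have $h+3$ and $h+2$ vertices alternately, and we call them
\emph{upper} and \emph{lower}. Each path has odd length. Its first node depends
only on $x$ and $J$, and its last node only on $y$ and $J$. An interior node
determines $J$. It also determines $xy$, either by its projection to $S$, or by
one end of $xy$ together with the color $i$. So the paths are internally
disjoint.

Let $P$ be the set of all nodes, for all $J$. We check that $\HH_P$ has no
further edges. Comparable nodes have the same $J$. Every lower node projects
bijectively to the union of $J$ with a two-letter block of some $w_i$. The
lower nodes contained in a starting node lie over $x$, and are its successors
on the paths from $x$. An upper node from step~2 has exactly two faces of
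codimension one that project injectively to $\Omega$, and these are its
neighbors on the path. For an upper node from step~3, the only other candidate
uses the first and last letters of its block. That pair contains $p_i$ or $q_i$
and is not a block of $w_i$, so it is not a block of any word.

Set $\varphi=1$ on $P$. Outside $P$, set $\varphi=0$ on simplices with at most
$h+2$ vertices, and $\varphi=2$ on the rest. This map is order-preserving.
\end{proof}

\begin{thm}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. Unless
$\mathrm{P}=\mathrm{NP}$, for every $D\ge11$ there is no polynomial time
$(1-cD^{-5/2})$-factor approximation algorithm for filtered \textsf{MMMP} on
closed $D$-manifolds, even when the filtration takes three values.
\end{thm}
\begin{proof}
We may treat the components of the input graph separately, so let $G$ be as in
Lemma~\ref{lem:embed}. A greedy induced matching shows that $\nu(G)\ge m/13$.
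Run a $(1-\gamma)$-factor algorithm on $(\K,\varphi)$. Its output has at most
$\gamma N$ fewer pairs than the optimum.

By Lemma~\ref{lem:patch}, the optimum is the sum of the optima over the
connected components of the fibers. The fiber $\varphi^{-1}(1)$ lies in two
consecutive dimensions, so its acyclic matchings are exactly its uniquely
restricted matchings. On one of its components, the output therefore falls
short of the optimum by at most
$O(\gamma N\sqrt D/2^D)=O(\gamma D^{5/2}m)$. Apply Lemma~\ref{lem:subdivide} to
each component of this fiber and keep the best result. For $\gamma=cD^{-5/2}$
with $c$ small enough, we get a uniquely restricted matching of $G$ of size at
least $(1-\delta)\nu(G)$.
\end{proof}

Together with Theorem~\ref{thm:filtered}(a), this places the best polynomial
time ratio for three filtration values between $1-O(D^{-1/2})$ and
$1-\Omega(D^{-5/2})$, unless $\mathrm{P}=\mathrm{NP}$.

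\section{Discussion on complexity}

The Hasse graph has at most $(D+1)N$ edges. Given this graph with its labels,
Algorithm~\ref{alg:sweep} performs one bucket sort and inspects each edge once.
It runs in $O(DN)$ time, counting a comparison of filtration values as one
step. It is deterministic and needs no bipartite matching, cycle detection or
linear algebra. Its output is a Morse matching on every input, so there is no
need to verify that the input is a manifold.

\section{Conclusions and further work}

We have shown that a single Morse reduction removes all but a vanishing
fraction of the simplices of any high-dimensional triangulated manifold. The
same holds when the reduction must preserve the persistent homology of a scalar
or vector-valued function with a fixed number of components.

The main remaining question is the true rate for unfiltered manifolds. Does
every $D$-manifold have a Morse matching with $2^{-\Omega(D)}N$ critical
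simplices? By Theorem~\ref{thm:torsion}, a proof would have to use more than
bounded thickness and the Cohen--Macaulay property over one field. It would
also be of interest to close the gap between the exponents $1/2$ and $5/2$ for
the filtered problem.

\end{document}
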